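\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\flow}{sf}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dnorm}[1]{\lVert#1\rVert_{\mathrm d}}
\newcommand{\lnorm}[1]{\lVert#1\rVert_{\mathrm{loc}}}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

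\begin{document}

\title[Difference of spectral projections: the second term]{The second term in the spectral asymptotics of a difference of spectral projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_\eps=\psi((H-\lambda)/\eps)-\psi((H_0-\lambda)/\eps)$, where $H_0$, $H$ are self-adjoint and $\psi(x)\to\mp1/2$ as $x\to\pm\infty$. Pushnitski found the term of order $|\log\eps|$ in the asymptotics of $\Tr g(D_\eps)$ and conjectured that the next term is a constant related to the spectral shift function. We prove that the constant term exists for Lipschitz $g$ if $\psi$ satisfies a Dini condition, and that for monotone $\psi$ this condition is necessary. For smooth odd $g$ we compute the constant. It is independent of $\psi$ and is given by the spectral shift function and the scattering phases. We also obtain a bounded remainder for the eigenvalue counting function. The leading term and the formula for odd $g$ require only the limiting absorption principle at the point $\lambda$. In particular, they hold for every trace class perturbation at almost every energy.
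\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $H_0$ and $H$ be a pair of self-adjoint operators for which the scattering matrix $S$ at an energy $\lambda$ is defined. Denote the eigenvalues of $S$ by $e^{i\theta_n}$ and put $a_n=|\sin(\theta_n/2)|$. In smooth scattering theory, the difference of the spectral projections of $H$ and $H_0$ for $(-\infty,\lambda)$ has bands $[-a_n,a_n]$ of absolutely continuous spectrum \cite{P08,PY}. In \cite{P15}, Pushnitski considered the compact regularisations
\[
D_\eps=\psi((H-\lambda)/\eps)-\psi((H_0-\lambda)/\eps),\qquad \psi(\pm\infty)=\mp\tfrac12 .
\]
He assumed that $H_0$ is semibounded, that the perturbation satisfies a global Schatten class condition, and that it is strongly smooth near $\lambda$ in a Schatten norm. For $\psi\in C^\infty$ and for continuous $g$ vanishing near zero, he proved \cite[Theorem 2.4]{P15} that
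\begin{equation}\label{rho}
\rho_\eps(g):=\Tr g(D_\eps)-|\log\eps|\int g(y)\mu(y)\,dy=o(|\log\eps|),\qquad\eps\to+0,
\end{equation}
where
\[
\mu(y)=\frac1{\pi^2}\sum_n\frac{\1_{(-a_n,a_n)}(y)}{|y|\sqrt{1-y^2/a_n^2}} .
\]
On the other hand, for trace class $H-H_0$ and suitable $\psi$, Krein's trace formula gives $\Tr D_\eps\to-\xi(\lambda)$, where $\xi$ is the spectral shift function. This led to the conjecture \cite[Section 1.3]{P15} that in the trace class case $\rho_\eps(g)$ has a limit, for general $g$ or for odd $g$, and that the limit is connected with $\xi$.

\subsection{Informal description of the main results}
We settle this conjecture. Under the hypotheses of \cite{P15} on the operators, and with no trace class condition, the following is true.
\begin{enumerate}[(1)]
\item If $\psi$ approaches its limits at a Dini rate, then $\rho_\eps(g)$ converges for every Lipschitz $g$. Convergence fails for \emph{every} monotone $\psi$ without this rate, unless $S=I$.
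\item For Dini $\psi$, the remainder in the asymptotics of the eigenvalue counting function is $O(1)$ away from the band edges. If $\psi$ converges at a power rate, the bound is uniform across the edges.
\item For smooth odd $g$, the trace $\Tr g(D_\eps)$ converges with no condition on the rate, and the limit is explicit.
\end{enumerate}
In the trace class case the limit in (3) is, for a.e.\ $\lambda$,
\begin{equation}\label{ssf}
\lim_{\eps\to+0}\Tr g(D_\eps)=-g(1)\xi(\lambda)+\frac1{2\pi}\sum_n\int_0^{\theta_n}\bigl(g^\sharp(\theta)-g(1)\bigr)d\theta,
\end{equation}
where
\[
g^\sharp(\theta)=\int_0^{\pi/2}g'\bigl(\sin\tfrac\theta2\,\sin u\bigr)\sin u\,du .
\]
For odd $g$ the function $g^\sharp$ is $2\pi$-periodic with mean value $g(1)$. (For monomials this is Wallis' formula, and the general case follows by approximation.) Thus the choice of the $\theta_n$ modulo $2\pi$ does not matter.

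We also weaken the hypotheses on the operators. Formula \eqref{rho}, and (3) for Dini $\psi$, need only the limiting absorption principle at the single point $\lambda$. Statements (1) and (2) need a H\"older rate at that point.

\subsection{Discussion}
\emph{The odd part.} Formula \eqref{ssf} links Krein's formula, which corresponds to $g(y)=y$, with the theorem of Avron, Seiler and Simon \cite{ASS} that the traces of odd powers of a difference of projections equal an index. On the continuous spectrum these traces are no longer equal to each other. For example, for perturbations of finite rank and $\psi=-\frac1\pi\arctan$, Lemma~\ref{l.finite} gives
\[
\Tr D_\eps^3\to-\xi(\lambda)-\tfrac1{2\pi}\Tr\Im S\qquad\text{for a.e. }\lambda .
\]

\emph{The even part.} We give no closed formula for the constant when $g$ is even, and none in terms of $S$ and $\xi(\lambda)$ can exist. Indeed, multiplying $H_0-\lambda$ and $H-\lambda$ by $c>0$ preserves these data and adds $\log c\int g\mu$ to the constant. We do not claim that the H\"older rate used for even $g$ is optimal.

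\emph{Related work.} Leading terms of the type \eqref{rho} were obtained for products of spectral projections in \cite{FP} and for truncated Hankel matrices in \cite{Fe}. The case $\psi(\pm\infty)=0$ is treated in \cite{P11}. A spatial regularisation of the trace of the difference of projections is studied in \cite{KKN}.

\subsection{Key ideas of the proof}
We represent $\psi$ by resolvents on the line $\lambda+i\R$. This factorises $D_\eps$, and the Gram operator of the factor is close to a truncated Carleman operator. The use of Gram operators and of the Carleman operator comes from \cite{P08,FP}, where the factorisation is a different one. The role of Schatten class assumptions is taken over by a bound on the number of eigenfunctions per dyadic energy scale. For odd $g$ we use approximate forms of the identities of \cite{ASS} for a pair of projections. They localise the problem at the scale $\eps$, and there the answer is determined by counting the zeros of a trigonometric polynomial.

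\subsection{Notation}
We write $L=|\log\eps|$, $\jap x=(1+x^2)^{1/2}$ and $\{X,Y\}=XY+YX$. The Schatten norms are denoted by $\norm\cdot_p$. For self-adjoint $X$, $n_\pm(y;X)$ is the dimension of the spectral subspace of $\pm X$ for $(y,\infty)$. A family $X_\eps$ is \emph{uniformly compact} if for each $\delta>0$ it is the sum of a family of norm at most $\delta$ and a family of bounded rank.

A \emph{test function} is a real continuous function vanishing near zero. Only its values on a bounded set will matter. If $g$ is a smooth test function and $X_s$ is a norm $C^1$ family of compact self-adjoint operators, then $\partial_s\Tr g(X_s)=\Tr g'(X_s)\partial_sX_s$. Constants $C$ never depend on $\eps$.

\subsection{The structure of the paper}
Section~\ref{s.main} contains the statements. Section~\ref{s.outline} introduces the main objects and lists the intermediate lemmas. Sections~\ref{s.dyadic}--\ref{s.smooth} carry out the separate steps, which are combined in Section~\ref{s.end}. Section~\ref{s.app} gives applications, including \eqref{ssf}.

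\section{Main results}\label{s.main}

\subsection{Assumptions}
Let $\cH$, $\cK$ be separable Hilbert spaces. Let $H_0$ be any self-adjoint operator in $\cH$, let $V_0$ be bounded and self-adjoint in $\cK$, and let $G$ be an operator from $\cH$ to $\cK$ such that $G(|H_0|+I)^{-1/2}$ is compact. For $z\notin\R$ put
\[
R_0(z)=(H_0-z)^{-1},\quad T(z)=GR_0(z)G^*,\quad Y(z)=V_0(I+T(z)V_0)^{-1},
\]
with $T(z)$ understood in the form sense. The inverse exists, and $H=H_0+G^*V_0G$ is the self-adjoint operator whose resolvent satisfies
\begin{equation}\label{res}
R(z)-R_0(z)=-(GR_0(\bar z))^*Y(z)GR_0(z);
\end{equation}
see \cite[Sections 1.9, 1.10]{Ya}. It is the form sum if $H_0$ is semibounded, and the operator sum if $G$ is bounded. From \eqref{res},
\begin{equation}\label{res2}
GR(z)=(I+T(z)V_0)^{-1}GR_0(z),\qquad R(z)-R_0(z)=-(GR(\bar z))^*V_0GR_0(z).
\end{equation}
Fix $\lambda\in\R$. We use two conditions.
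\begin{enumerate}[(A)]
\item \emph{The norm limit $T_+=\lim_{t\to+0}T(\lambda+it)$ exists, and $I+T_+V_0$ is invertible.}
\item \emph{$\norm{T(\lambda+it)-T_+}=O(t^\gamma)$ as $t\to+0$, for some $\gamma>0$.}
\end{enumerate}
\emph{Condition {\rm(A)} is assumed throughout.} By the \emph{strongly smooth case} we mean that $H_0$, $H$, $\lambda$ satisfy the hypotheses of \cite[Theorem 2.4]{P15}. These imply (A) and (B), by \cite[Proposition 2.3]{P15}.

A \emph{profile} is a real continuous function $\psi$ with $\psi(\pm\infty)=\mp1/2$. The basic example is $\psi_*(x)=-\frac1\pi\arctan x$. Put $I_0=[0,2)$, $I_j=[2^j,2^{j+1})$ for $j\ge1$, and
\[
\norm\phi_*=\sum_{j\ge0}\ \sup_{|x|\in I_j}|\phi(x)| .
\]
We call $\psi$ a \emph{Dini profile} if $\norm{\psi-\psi_*}_*<\infty$, and a \emph{power profile} if $\psi-\psi_*=O(|x|^{-\alpha})$ at infinity for some $\alpha>0$.

\subsection{Scattering theory}
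For $0\le t\le\infty$ let
\[
b_t=\Im T(\lambda+it)\ge0,\qquad S_t=I-2i\,b_t^{1/2}\,Y(\lambda+it)\,b_t^{1/2},
\]
with limits taken at the endpoints. Then $S_t$ is a norm continuous path of unitary operators, $S_t-I$ is compact and $S_\infty=I$. The operator $S=S_0$ is the stationary form of the scattering matrix. In the strongly smooth case its eigenvalues other than $1$ are those of the usual scattering matrix. We define $\theta_n$, $a_n$ and $\mu$ by means of $S$, and put
\[
\kappa(y)=\int_y^\infty\mu(y')\,dy'=\frac1{\pi^2}\sum_{a_n>y}\arcosh\frac{a_n}y,\qquad y>0 .
\]
For $\theta\in(0,2\pi)$ let $\flow(\theta)$ be the spectral flow of $S_t$ through $e^{i\theta}$, counted anticlockwise, as $t$ decreases from $\infty$ to $0$. This function was introduced in \cite{P01}. It is integer-valued and non-increasing, and it drops by $\dim\ker(S-e^{i\theta})$ at $\theta$.

\subsection{Statements}

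\begin{theorem}\label{t.lead}
For every profile and every $y>0$ we have $n_\pm(y;D_\eps)=\kappa(y)L+o(L)$. Consequently \eqref{rho} holds for all test functions and for the characteristic functions of intervals separated from zero.
\end{theorem}

\begin{theorem}\label{t.second}
Assume {\rm(B)} and let $\psi$ be a Dini profile.
\begin{enumerate}[\rm(i)]
\item For every $y>0$ different from all the $a_n$,
\[
n_\pm(y;D_\eps)=\kappa(y)L+O(1),\qquad\eps\to+0 .
\]
For a power profile this holds uniformly in all $y\ge y_0$, for each $y_0>0$.
\item For every Lipschitz test function $g$, the finite limit $\lim_{\eps\to+0}\rho_\eps(g)$ exists.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.odd}
Let $g$ be a smooth odd test function and $\psi$ a Dini profile. Then
\begin{equation}\label{odd}
\lim_{\eps\to+0}\Tr g(D_\eps)=\frac1{2\pi}\int_0^{2\pi}\flow(\theta)\,g^\sharp(\theta)\,d\theta .
\end{equation}
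In the strongly smooth case this holds for every profile.
\end{theorem}

Since $n_\pm$ is an integer, the remainder in Theorem~\ref{t.second}(i) has no limit when $\kappa(y)>0$. The next result shows that Theorem~\ref{t.second}(ii) does not extend to all $\psi$ and $g$ allowed in \eqref{rho}.

\begin{theorem}\label{t.sharp}
Assume {\rm(B)} and let $S\ne I$.
\begin{enumerate}[\rm(i)]
\item Let $\psi$ be a monotone profile and $g$ a convex test function with $c:=\int g\mu>0$. Then for $0<\eps<1$
\begin{equation}\label{slow}
\rho_\eps(g)\le C-c\int_\R\min\{L,\log\jap s\}\,|d\psi(s)| .
\end{equation}
In particular, $\rho_\eps(g)\to-\infty$ unless $\psi$ is a Dini profile, and $\rho_\eps(g)/L$ can tend to zero arbitrarily slowly for smooth monotone $\psi$.
\item For every profile there is a test function $g$ for which $\rho_\eps(g)$ is unbounded as $\eps\to+0$.
\end{enumerate}
\end{theorem}

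\section{The outline of the proof}\label{s.outline}

From now on $\lambda=0$, and we write $\Delta_\eps(\phi)=\phi(H/\eps)-\phi(H_0/\eps)$.

\subsection{Factorisation}
Let $\cL=L^2(\{|t|>1\};\cK)$. Define $B_\eps:\cH\to\cL$ and the self-adjoint operator $\cY_\eps$ in $\cL$ by
\[
(B_\eps f)(t)=\sqrt{\eps/2\pi}\;GR_0(i\eps t)f,\qquad(\cY_\eps h)(t)=Y(-i\eps t)h(-t).
\]
Let $m$ be a bounded function on $\{|t|>1\}$ which satisfies $m(-t)=\overline{m(t)}$ and equals a real constant for large $|t|$. Set
\begin{equation}\label{psim}
\psi^m(x)=-\frac1{2\pi}\lim_{N\to\infty}\int_{1<|t|<N}\frac{m(t)\,dt}{x-it}.
\end{equation}
Then $\psi^1=\psi_*$. We call $\psi^m$ a \emph{special profile} if $m$ is smooth, vanishes near $\pm1$ and equals $1$ for $|t|\ge2$. Special profiles are power profiles.

\begin{lemma}\label{l.fact}
\begin{enumerate}[\rm(i)]
\item The operators $B_\eps$ are compact and uniformly bounded, and $\Delta_\eps(\psi^m)=B_\eps^*\cY_\eps mB_\eps$.
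\item Special profiles approximate every profile uniformly, and every Dini profile in $\norm\cdot_*$. In particular $D_\eps$ is compact.
\item If $\phi$ is continuous and $\phi(\pm\infty)=0$, then $\Delta_\eps(\phi)$ is uniformly compact.
\end{enumerate}
\end{lemma}

\subsection{Changing the profile}
Put $E_j=\1_{I_j}(|H_0|/\eps)$ and $E_j'=\1_{I_j}(|H|/\eps)$.

\begin{lemma}\label{l.loc}
\begin{enumerate}[\rm(i)]
\item Let $y>0$ and $\Pi=\1_{(y,\infty)}(|D_\eps|)$. Then $\norm{E_j\Pi}_1+\norm{E_j'\Pi}_1\le C$ for all $j$ and $\eps$. The bound is locally uniform in $\psi$ with respect to the supremum norm.
\item For profiles $\psi,\tilde\psi$ and a Lipschitz test function $g$,
\begin{equation}\label{lip}
|\Tr g(\Delta_\eps(\psi))-\Tr g(\Delta_\eps(\tilde\psi))|\le C\norm{\psi-\tilde\psi}_*,
\end{equation}
where $C$ stays bounded as $\tilde\psi\to\psi$ uniformly.
\end{enumerate}
\end{lemma}

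Whenever a test function is present, $\Pi$ refers to some $y>0$ such that this function vanishes on $[-y,y]$.

\subsection{Special profiles}
Theorems~\ref{t.lead} and \ref{t.second}(i) are proved in Section~\ref{s.model}, by comparison with a convolution operator on a circle. For the other results it is enough, in view of \eqref{lip}, to treat special profiles.

\begin{lemma}\label{l.spec}
Let $\psi$ be a special profile and $g$ a smooth test function.
\begin{enumerate}[\rm(i)]
\item Under {\rm(B)}, $\rho_\eps(g)$ has a finite limit.
\item If $g$ is odd, then $\Tr g(\Delta_\eps(\psi))-\Tr g(\Delta_\eps(\psi_*))\to0$.
\end{enumerate}
\end{lemma}

\subsection{Odd functions}
Formula \eqref{odd} is reached in three steps.

\begin{lemma}\label{l.finite}
If $\dim\cK<\infty$ and $\psi=\psi_*$, then \eqref{odd} holds for every smooth odd $g$, whether or not it vanishes near zero.
\end{lemma}

\begin{lemma}\label{l.infinite}
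For any $\cK$, \eqref{odd} holds for $\psi=\psi_*$ and all smooth odd test functions.
\end{lemma}

\begin{lemma}\label{l.smooth}
In the strongly smooth case, if $g$ is a smooth odd test function, then \eqref{lip} holds with the supremum norm in place of $\norm\cdot_*$.
\end{lemma}

\section{Dyadic estimates}\label{s.dyadic}

Let $\chi_j$ be multiplication by $\1_{I_j}(|t|)$ in $\cL$. We decompose $\cH$ by the $E_j$ and $\cL$ by the $\chi_j$. For an operator $X$ between any two of these spaces, with blocks $X_{jk}$, put
\[
\dnorm X=\sum_{n\in\Z}2^{|n|/4}\sup_{j-k=n}\norm{X_{jk}} .
\]
This norm is submultiplicative, invariant under taking adjoints, and dominates $\norm X$. For $X$ with values in $\cH$ put $\lnorm X=\sup_j\norm{E_jX}_1$. A \emph{weight} is a sequence $w_j$, bounded above and away from zero, with $w_j/w_k\le2^{|j-k|/4}$. We write $w$ for both $\sum w_jE_j$ and $\sum w_j\chi_j$, and $w'$ for $\sum w_jE_j'$. Directly from the definitions,
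\begin{equation}\label{alg}
\norm{w^{-1}Xw}\le\dnorm X,\qquad\lnorm{X_1XX_2}\le\dnorm{X_1}\lnorm X\norm{X_2}.
\end{equation}

We have $\norm{T(it)}\to0$ as $|t|\to\infty$. So by (A) the $T(it)$, $t\ne0$, form a precompact set of compact operators, and $(I+T(it)V_0)^{-1}$ is uniformly bounded. Hence $\dnorm{\cY_\eps}\le C$. For an operator $X$ in $\cK$ let $|X|_b=\sup_t\norm{Xb_tX^*}^{1/2}$. By precompactness, $|X_n|_b\to0$ whenever $X_n\to0$ strongly.

\begin{lemma}
For bounded $X$ in $\cK$, finite rank orthogonal projections $Q$ in $\cK$, bounded Borel functions $\phi$ and weights $w$,
\begin{gather}
\sqrt\eps\,\norm{XGR_0(i\eps t)E_k}\le C\norm{Xb_{2^k\eps}X^*}^{1/2}\frac{2^{k/2}}{2^k+|t|},\qquad|t|>1,\label{point}\\
\dnorm{XB_\eps}\le C|X|_b,\qquad\lnorm{B_\eps^*Q}\le C\rank Q,\label{B}\\
\norm{E_j'E_k}\le C2^{-|j-k|/2},\qquad\dnorm{\phi(H)}\le C\sup|\phi|,\qquad\norm{w^{-1}w'}\le C.\label{EE}
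\end{gather}
\end{lemma}

\begin{proof}
Replacing $(H_0,H,G)$ by $(H_0/\eps,H/\eps,G/\sqrt\eps)$ changes $T(z)$ to $T(\eps z)$, so we may take $\eps=1$. The identity $b_\tau=\tau\,GR_0(\pm i\tau)(GR_0(\pm i\tau))^*$ with $\tau=2^k$ gives $\norm{XGE_k}\le3\cdot2^{k/2}\norm{Xb_\tau X^*}^{1/2}$, and \eqref{point} follows. Integration in $t$ yields
\begin{equation}\label{block}
\norm{\chi_jXB_\eps E_k}\le C\norm{Xb_{2^k\eps}X^*}^{1/2}2^{-|j-k|/2},
\end{equation}
and hence the first bound in \eqref{B}. Next,
\[
QGR_0(it)E_k=\frac1{2\pi i}\oint\frac1{z-it}\,QG(z-H_0)^{-1}E_k\,dz ,
\]
where the contour bounds the $2^{k-1}$-neighbourhood of $\{x\in\R:|x|\in I_k\}$. As an operator from $\cH$ to $\cL$, the integrand has rank at most $\rank Q$ and norm at most $C2^{-k/2}2^{k/2}2^{-k}$. The contour has length $O(2^k)$, which proves the second bound in \eqref{B}.

By \eqref{res2}, $\norm{GE_j'}\le C2^{j/2}$, and $Z=E_j'E_k$ satisfies $HZ-ZH_0=(GE_j')^*V_0GE_k$. For $j\ge k+2$ this gives $(2^j-2^{k+1})\norm Z\le C2^{(j+k)/2}$. The case $k\ge j+2$ is symmetric. This proves the first bound in \eqref{EE}, and the other two follow by summing over blocks.
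\end{proof}

Since $\norm{b_t}\to0$ as $t\to\infty$, \eqref{block} also shows that
\begin{equation}\label{UV}
\sup_{\eps>0}\Bigl\|B_\eps\sum_{2^k\eps\ge N}E_k\Bigr\|\to0,\qquad N\to\infty .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.fact}]
(i) Each $B_\eps E_k$ is compact by \eqref{B} with $X=I-Q$, so $B_\eps$ is compact by \eqref{UV}. For the integral in \eqref{psim} truncated at $N$, the factorisation is \eqref{res}. These integrals converge pointwise and boundedly, so we may pass to the strong limit.

(ii) Let $0\le\beta<1$. Consider the real continuous functions which are $o(|x|^{-\beta})$ at infinity, with the norm $\sup\jap x^\beta|\phi(x)|$. The $\psi^m$ with $m\in C_0^\infty(\{1<|t|<2\})$ are dense in this space. Indeed, the Cauchy transform of a real annihilating measure vanishes on the segment $(i,2i)$, so the measure is zero. Take $\beta=0$ for uniform approximation. For Dini profiles take $\beta=1/2$, and note that compactly supported functions are dense for $\norm\cdot_*$.

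(iii) By the same density it suffices to show that $\chi_0B_\eps$ is uniformly compact. This follows from $\norm{(I-Q)B_\eps}\le C|I-Q|_b$ and $\norm{Q\chi_0B_\eps}_2^2\le C\rank Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.loc}]
(i) Write $D_\eps=D'+D''$, where
\[
D'=B_\eps^*Q\cY_\eps mB_\eps,\qquad D''=B_\eps^*(I-Q)\cY_\eps mB_\eps+\Delta_\eps(\psi-\psi^m).
\]
By \eqref{EE} and \eqref{B} we can choose first $m$ and then $Q$ so that $\dnorm{D''}\le y/2$ for all $\eps$ and for all profiles near a given one. Also $\lnorm{D'}\le C$. Since $|D_\eps|\ge y$ on $\Ran\Pi$, \eqref{alg} gives
\[
y\lnorm\Pi\le\lnorm{D_\eps\Pi}\le C+\tfrac y2\lnorm\Pi .
\]
The rank of $\Pi$ is finite, so $\lnorm\Pi\le2C/y$. The bound for $E_j'\Pi$ follows from \eqref{EE}.

(ii) By (i),
\begin{equation}\label{phiPi}
\norm{\phi(H_0/\eps)\Pi}_1+\norm{\phi(H/\eps)\Pi}_1\le C\norm\phi_* .
\end{equation}
For smooth $g$, the derivative of the trace along the segment from $\psi$ to $\tilde\psi$ is therefore at most $C\sup|g'|\,\norm{\psi-\tilde\psi}_*$ in modulus. For Lipschitz $g$, mollify.
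\end{proof}

\section{Comparison with a periodic model}\label{s.model}

\subsection{The Gram operator}
The operator $\Gamma_\eps=B_\eps B_\eps^*$ has the kernel
\[
\Gamma_\eps(t,s)=\frac{T(i\eps t)-T(-i\eps s)}{2\pi i(t+s)} .
\]
Let $\Gamma_0$ have the kernel $b_0/(\pi|t+s|)$ for $ts>0$ and $0$ for $ts<0$. Define $\cY_0$ like $\cY_\eps$, using the limits $Y_+=Y(+i0)$ and $Y_+^*=Y(-i0)$. There is a bounded non-decreasing function $\omega$ with $\omega(+0)=0$ such that
\begin{equation}\label{omega}
\begin{gathered}
\norm{\Gamma_\eps(t,s)-\Gamma_0(t,s)}\le\frac{\omega(\eps\max\{|t|,|s|\})}{|t|+|s|},\\
\norm{Y(i\tau)-Y_+}\le\omega(\tau),\quad\tau>0 .
\end{gathered}
\end{equation}
Under (B) one may take $\omega(\tau)=O(\tau^{\gamma/2})$. These claims are immediate, except when $ts<0$ and $\frac12\le|t/s|\le2$. In that case we use the mean value theorem and the bound
\[
\tau\norm{\partial_\tau T(i\tau)}\le C\sup_{0<\tau'\le2\tau}\norm{T(i\tau')-T_+}^{1/2},
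\]
which follows from Taylor's formula and $\norm{\partial_\tau^2T(i\tau)}\le C\tau^{-2}$.

Fix $\eta\in(0,1)$ and let $\eps$ be so small that $\ell=\log(\eta/\eps)\ge1$. Let $\chi$ be the characteristic function of $\{1<|t|<e^\ell\}$, and put $D_\eps^\circ=B_\eps^*\cY_\eps\chi B_\eps$. By Lemma~\ref{l.fact},
\begin{equation}\label{ends}
D_\eps-D_\eps^\circ=\Delta_\eps(\psi-\psi_*)+B_\eps^*\cY_\eps(1-\chi)B_\eps
\end{equation}
is uniformly compact, because the last term is the fixed compact operator $\Delta_\eta(\psi_*)$.

The substitution $t=\pm e^u$ identifies $\chi\cL$ unitarily with $L^2(0,\ell)\otimes\cK^2$. Then $\cY_0$ acts in $\cK^2$ only, and $\chi\Gamma_0\chi=M_\ell\otimes\mathbf b$. Here $\mathbf b=b_0\oplus b_0$ and $M_\ell$ has the kernel $(2\pi\cosh\frac{u-u'}2)^{-1}$. The non-zero eigenvalues of
\[
\Lambda=\mathbf b^{1/2}\cY_0\mathbf b^{1/2}=\frac1{2i}\begin{pmatrix}0&S^*-I\\I-S&0\end{pmatrix}
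\]
are the non-zero numbers $\pm a_n$. Let $M$ be the operator obtained by periodising the kernel of $M_\ell$ with period $\ell$. It has eigenfunctions $e^{ipu}$, $p\in\frac{2\pi}\ell\Z$, and eigenvalues $1/\cosh\pi p$. With $d(u)=\min\{u,\ell-u\}$, the kernels satisfy
\begin{equation}\label{per}
|M(u,u')-M_\ell(u,u')|\le Ce^{-(d(u)+d(u'))/2}.
\end{equation}

For bounded $\Gamma\ge0$ and $\cY=\cY^*$ put $N(\Gamma,\cY)=n_+(y;\Gamma^{1/2}\cY\Gamma^{1/2})$. This is non-decreasing in $\cY$, and the polar decomposition gives $n_+(y;X^*\cY X)=N(XX^*,\cY)$. We discuss only $n_+$. For $n_-$, change the signs of $D_\eps$, $\cY_\eps$ and $\cY_0$.

\begin{proof}[Proof of Theorem~\ref{t.lead}]
We have $n_+(y;D_\eps^\circ)=N(\Gamma,\cY_\eps)$ with $\Gamma=\chi\Gamma_\eps\chi$. By \eqref{omega} and Hilbert's inequality, $\Gamma^{1/2}\cY_\eps\Gamma^{1/2}$ differs from $M_\ell\otimes\Lambda$ by at most $C\omega(\eta)^{1/2}$ in norm. By \eqref{per}, $(M-M_\ell)\otimes\Lambda$ is uniformly compact. Finally, $n_+(y;M\otimes\Lambda)=\kappa(y)\ell+O(1)$. Apply Weyl's inequalities, let $\eps\to0$ and then $\eta\to0$, and use the continuity of $\kappa$. Test functions are handled by approximation with step functions.
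\end{proof}

\subsection{Two stability lemmas}

\begin{lemma}\label{l.comp}
Let the operator $0\le v\le1$ commute with $\cY$, and let $\delta\ge0$ satisfy $\delta\norm\cY\le y/2$. If $\Gamma_1,\Gamma_2,F\ge0$ and $\Gamma_1\le\Gamma_2+\delta v^2+F$, then
\[
N(\Gamma_1,\cY)\le N(\Gamma_2,\cY+2\delta y^{-1}\norm\cY^2v^2)+\rank F .
\]
\end{lemma}

\begin{proof}
Let $X$ be the row $(\Gamma_2^{1/2},\sqrt\delta\,v,F^{1/2})$. Since $\Gamma_1\le XX^*$, we have $\Gamma_1^{1/2}=XU$ with $\norm U\le1$. Hence $N(\Gamma_1,\cY)\le n_+(y;X^*\cY X)$. Deleting the last entry of $X$ lowers this number by at most $\rank F$. For $h=\Gamma_2^{1/2}f$,
\[
\bigl(\cY(h+\sqrt\delta vf'),h+\sqrt\delta vf'\bigr)-y\norm{f'}^2\le(\cY h,h)+2\delta y^{-1}\norm\cY^2\norm{vh}^2 .
\]
Thus a subspace of pairs $(f,f')$ on which the left side exceeds $y\norm f^2$ projects injectively onto a subspace of vectors $f$ on which the right side does.
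\end{proof}

\begin{lemma}\label{l.scalar}
Let $|a|\le1$, $y>0$, $k=\frac1\pi\arcosh\max\{1,a/y\}$, and let $0\le v\le1$ be a function on $(0,\ell)$. The relation
\[
n_+\bigl(y;M^{1/2}(a+\delta v^2)M^{1/2}\bigr)=k\ell/\pi+O(1),\qquad\ell\to\infty,\quad|\delta|\le\delta_0,
\]
holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $v\le e^{-\beta d}$ and $y\ge y_0$, where $\beta,y_0>0$. Here $\delta_0>0$ and the remainder bound depend only on $\beta$ and $y_0$.
\item $\int v^2\le C_0$ and $y\ne a$. Here they depend only on $C_0$, $a$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $a\ge y_0/2$, since otherwise the count is zero for $\delta_0\le y_0/2$. Put $q(p)=\min\{1,||p|-k|\}$. Then $|a/\cosh\pi p-y|\ge c\,q(p)^2$ with $c=c(y_0)>0$, and $a/\cosh\pi p>y$ exactly when $|p|<k$.

Use the coordinate $x\in(-\ell/2,\ell/2)$ on the circle, so that $v\le e^{-\beta|x|}$. Write $M^{1/2}f=\ell^{-1/2}\sum h_pe^{ipx}$. Split the lattice points with $q(p)<1$ into the sets $\Omega_+$ (where $p\ge0$) and $\Omega_-$ (where $p<0$), and impose the two conditions $\sum_{\Omega_\pm}h_p=0$. In the sum over $\Omega_\pm$ we can then replace $e^{ipx}$ by $e^{ipx}-e^{\pm ikx}$, whose modulus is at most $q(p)|x|$. Since $\#\Omega_\pm\le C\ell$, the Cauchy--Schwarz inequality gives
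\[
\norm{vM^{1/2}f}^2\le C\sum q(p)^2|h_p|^2\le C\sum q(p)^2|f_p|^2,
\]
where $f_p$ are the Fourier coefficients of $f$. Let $C\delta_0<c$. Under the two conditions, the form of $M^{1/2}(a+\delta v^2)M^{1/2}-y$ is positive on functions with frequencies $|p|<k$ and non-positive on those with frequencies $|p|\ge k$. So the count differs from $\#\{p:|p|<k\}$ by at most $2$.

(ii) If $a<y$, the count is zero for small $\delta_0$. Let $a>y$. By monotonicity in $y$ it suffices to treat levels $y'=y+O(1/\ell)$ on either side of $y$ for which the corresponding $k'$ lies in $\frac{2\pi}\ell(\Z+\frac12)$. The symbol of $M(y'-aM)^{-1}$ is a linear combination, with bounded coefficients, of the two functions $(p\mp k')^{-1}\1_{(-1,1)}(p\mp k')$, plus a term $O(e^{-|p|})$. The partial sums of $\sum_{n\ge0}(n+\frac12)^{-1}\sin((n+\frac12)x)$ are uniformly bounded. Therefore the kernel of this operator is bounded uniformly in $\ell$, and $\norm{vM(y'-aM)^{-1}v}_2\le CC_0$. If $CC_0\delta_0<1$, then $y'$ is not an eigenvalue for any $|\delta|\le\delta_0$. Hence the count at $y'$ is the same as for $\delta=0$.
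\end{proof}

\subsection{Proof of Theorem~\ref{t.second}(i)}
Let $\delta>0$ be small. Below, constants $C$ do not depend on $\delta$, while the terms $O(1)$ may.

\emph{Step 1: weights.} Write $\psi-\psi_*=\phi_1+\phi_2$, with continuous $\phi_1=O(|x|^{-\alpha})$ and $\norm{\phi_2}_*\le\delta$. For a power profile take $\phi_2=0$. Otherwise take $\phi_1$ compactly supported and $\alpha=1$. Fix $\beta>0$ with $4\beta\le\min\{\alpha,\gamma/2,1/4\}$, and define $\eta$ by $\eta^{4\beta}=\delta$. Put
\[
z_j^2=\frac1\delta\sum_k2^{-2\beta|j-k|}\sup_{|x|\in I_k}|\phi_2(x)|,\qquad w_j=2^{-\beta j}+\min\{1,2^j\eps\}^\beta+z_j .
\]
Both $w$ and $w^2$ are weights. On $(0,\ell)$ let $v=\frac12(e^{-\beta d}+z)$, where $z(u)=z_j$ for $e^u\in I_j$. Then $v\le1$, $\int v^2\le C$, and $w\le Cv$ on $\chi\cL$.

\emph{Step 2: removing the ends.} By \eqref{EE}, $\pm\Delta_\eps(\phi_2)\le C\delta w^2$. Let $X=D_\eps-D_\eps^\circ-\Delta_\eps(\phi_2)$. By \eqref{ends}, $X$ is uniformly compact. Moreover $\norm{w^{-2}Xw^{-2}}=O(1)$. For the term $\Delta_\eps(\phi_1)$ this follows from \eqref{EE}, since $\phi_1(x)=O(w_j^4)$ for $|x|\in I_j$. For the other term it follows from \eqref{alg}, since $w\ge(\eta/2)^\beta$ on $(1-\chi)\cL$.

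Let $P=\1_{[\tau,\infty)}(w)$. Then $\norm{w^{-1}(X-PXP)w^{-1}}=O(\tau)$, and $w^{-1}PXPw^{-1}$ is uniformly compact for each $\tau>0$. So $w^{-1}Xw^{-1}$ is uniformly compact, and therefore
\[
n_+(y;D_\eps^\circ-C\delta w^2)-O(1)\le n_+(y;D_\eps)\le n_+(y;D_\eps^\circ+C\delta w^2)+O(1).
\]

\emph{Step 3: passing to the model.} A congruence gives
\[
n_+(y;D_\eps^\circ\pm C\delta w^2)=N(\Gamma_\pm,\cY_\eps),\qquad\Gamma_\pm=\chi B_\eps(I\mp C\delta w^2/y)^{-1}B_\eps^*\chi .
\]
Each of the operators $\Gamma_\pm-\chi\Gamma_\eps\chi$, $\chi(\Gamma_\eps-\Gamma_0)\chi$ and $\chi(\cY_\eps-\cY_0)$ lies between $-C\delta v^2$ and $C\delta v^2$. For the first, use $\norm{w^{-1}B_\eps w}\le C$. For the other two, use \eqref{omega}, the bound $\omega(\eps e^u)\le C\delta e^{-4\beta(\ell-u)}$ and Schur's test. By \eqref{per}, the family $v^{-1}(M-M_\ell)v^{-1}\otimes\mathbf b$ is uniformly compact. Hence
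\[
\Gamma_+\le M\otimes\mathbf b+C\delta v^2+F,\qquad M\otimes\mathbf b\le\Gamma_-+C\delta v^2+F,
\]
with $F\ge0$ of bounded rank. Apply Lemma~\ref{l.comp} to the first inequality with $\cY=\cY_\eps$. Apply it to the second with $\cY=\cY_0-C'\delta v^2$, where $C'$ is a large constant. We obtain
\[
N(M\otimes\mathbf b,\cY_0-C'\delta v^2)-O(1)\le n_+(y;D_\eps)\le N(M\otimes\mathbf b,\cY_0+C'\delta v^2)+O(1).
\]
The outer terms count eigenvalues of $M\otimes\Lambda\pm C'\delta M^{1/2}v^2M^{1/2}\otimes\mathbf b$. The inequalities persist if the last factor $\mathbf b$ is replaced by $\norm{b_0}I$. The operators then split into scalar ones, one for each eigenvalue $a$ of $\Lambda$. For small $\delta$, only the finitely many $a>y/2$ contribute. Now fix $\delta$ small and apply Lemma~\ref{l.scalar}(ii). For a power profile $z=0$, all the estimates are uniform in $y\ge y_0$, and Lemma~\ref{l.scalar}(i) applies. \qed

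\section{Differentiating the trace}

Let $m$ be as in \eqref{psim}, with $m=1$ for $|t|\ge2$, and let $D_\eps=\Delta_\eps(\psi^m)$. Put
\[
\nu_\eps(f)=\chi_0B_\eps f(D_\eps)B_\eps^*\chi_0 .
\]

\begin{lemma}\label{l.nu}
For continuous $f$ the norm limit $\nu_0(f)=\lim_{\eps\to+0}\nu_\eps(f)$ exists. If $f$ is even, the limit commutes with $\sign t$. If $f$ is a test function, the convergence holds in trace norm. If $f$ is smooth and {\rm(B)} holds, then $\norm{\nu_\eps(f)-\nu_0(f)}=O(L^{-k})$ for every $k$.
\end{lemma}

\begin{proof}
We have $\nu_\eps(y^n)=\chi_0(\Gamma_\eps\cY_\eps m)^n\Gamma_\eps\chi_0$. Define $\nu_0(y^n)$ by the same formula with $\eps=0$. All the factors are bounded in $\dnorm\cdot$, so a product $X$ of $l$ of them satisfies $\norm{\chi_jX\chi_0}\le C^l2^{-j/4}$. Replacing the factors one at a time and using \eqref{omega}, we get
\begin{equation}\label{moment}
\norm{\nu_\eps(y^n)-\nu_0(y^n)}\le C^{n+1}\sum_{j\ge0}2^{-j/4}\omega(2^j\eps)\to0 .
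\end{equation}
The Weierstrass theorem gives the first claim. The second follows because $\sign t$ commutes with $\Gamma_0$ and $m$, and anticommutes with $\cY_0$.

The operators $\chi_0\Gamma_\eps\chi_0$ converge in norm to a compact operator. So for any $\delta>0$ there is a finite rank projection $P$ with $\norm{(I-P)\chi_0B_\eps}\le\delta$ for small $\eps$. For a test function $f$, \eqref{block} and Lemma~\ref{l.loc}(i) give
\[
\norm{(I-P)\nu_\eps(f)}_1\le C\sum_k\min\{\delta,2^{-k/2}\}.
\]
The right side tends to zero with $\delta$. Together with norm convergence and self-adjointness, this gives convergence in trace norm.

Under (B) the sum in \eqref{moment} is $O(\eps^\beta)$ for some $\beta>0$. The Chebyshev partial sums of degree $n$ of a smooth $f$ approximate it within $O(n^{-k})$ on a fixed interval, and their coefficients are $O(C^n)$. Take $n=\lfloor cL\rfloor$ with a small $c>0$.
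\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.spec}]
(i) Let $\psi=\psi^m$. Integration by parts gives $x\psi'(x)=\psi^{\dot m}(x)$, where $\dot m(t)=tm'(t)$ is supported in $1\le|t|\le2$. Thus $F(L)=\Tr g(D_{e^{-L}})$ satisfies
\[
F'(L)=\Tr X_L,\qquad X_L=\nu_\eps(g')\cY_\eps\dot m,\qquad\eps=e^{-L}.
\]
By Lemma~\ref{l.nu} and \eqref{omega}, $\norm{X_L-X_{L'}}=O(L^{-3})$ for $L'\ge L$. By Theorem~\ref{t.lead}, $\rank X_L=O(L)$. Hence $|F'(L)-F'(L')|\le CL^{-2}$ for $L\le L'\le2L$. Summing over dyadic values of $L$, we get $F'(L)=c+O(L^{-2})$ for some $c$. So $F(L)-cL$ converges, and $c=\int g\mu$ by Theorem~\ref{t.lead}.

(ii) Let $\nu_\eps^s$ correspond to $1+s(m-1)$ in place of $m$. The difference in question is
\[
\int_0^1\Tr\bigl(\nu_\eps^s(g')\cY_\eps(m-1)\bigr)ds .
\]
The integrand is bounded by \eqref{phiPi}, and it tends to $\Tr\bigl(\nu_0^s(g')\cY_0(m-1)\bigr)$. Since $g'$ is even, the last operator anticommutes with $\sign t$, so its trace is zero.
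\end{proof}

\section{Computing the odd traces}

Here $\dim\cK<\infty$, $\psi=\psi_*$, and we prove Lemma~\ref{l.finite}.

\subsection{Odd powers}
Let $\mathsf a$ be the operator in $\cL$ with the principal value kernel $1/(2\pi i(t-s))$. On the whole line the square of this kernel operator is $1/4$. Therefore
\[
\mathsf a^2=\tfrac14-\mathsf r,\qquad\mathsf r=\frac1{4\pi^2}\int_{-1}^1e_xe_x^*\,dx,
\]
where $e_x:\cK\to\cL$ is multiplication by $(t-x)^{-1}$. Note that $\norm{e_x}^2=2/(1-x^2)$.

\begin{lemma}\label{l.laurent}
For each $k\ge1$ there is a Laurent polynomial $\Phi_k(z)=\sum_{|j|\le k}c_jz^j$ with the following property. Let $\Omega_\eps$ be matrix functions on $\{|t|>1\}$ such that $\Omega_\eps$, $\Omega_\eps^{-1}$ and $t\,\partial_t\Omega_\eps$ are bounded by $C_0$, and $\Omega_\eps(t)\to\Omega_\pm$ for $\pm t>1$. Suppose that $K_\eps=\mathsf a-\Omega_\eps^{-1}\mathsf a\Omega_\eps$ is trace class. Then $\Tr K_\eps^{2k+1}-\Tr K_\eps$ is bounded in terms of $k$, $C_0$ and $\dim\cK$, and it converges to $\sum_n\Phi_k(z_n)$, where $z_n$ are the eigenvalues of $\Omega_+^{-1}\Omega_-$.
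\end{lemma}

\begin{proof}
We omit the index $\eps$ and write $X'=\Omega^{-1}X\Omega$ and $J=\mathsf a+\mathsf a'$. Then
\[
\{K,J\}=-2(\mathsf r-\mathsf r'),\qquad K^2+J^2=I-2(\mathsf r+\mathsf r').
\]
For odd $p$ we have $\Tr K^pJ^2=\frac12\Tr J\{K^p,J\}$ and $\{K^p,J\}=\sum_{j=0}^{p-1}(-1)^jK^{p-1-j}\{K,J\}K^j$. Hence
\begin{equation}\label{susy}
\Tr(K^p-K^{p+2})=2\Tr K^p(\mathsf r+\mathsf r')-\sum_{j=0}^{p-1}(-1)^j\Tr JK^{p-1-j}(\mathsf r-\mathsf r')K^j .
\end{equation}

The operators $K$, $J$ and their adjoints converge strongly as $\eps\to0$. The kernel
\begin{equation}\label{kernel}
K(t,s)=\frac{I-\Omega(t)^{-1}\Omega(s)}{2\pi i(t-s)}
\end{equation}
is bounded by $C/(|t|+|s|)$, so
\[
\norm{Ke_x}+\norm{K\Omega^{-1}e_x}\le C\int_{|s|>1}\frac{ds}{|s|^{1/2}|s-x|}\le C\log\frac2{1-x^2}.
\]
Further, the commutator $[\Omega,e_xe_x^*]$ does not change if $\Omega$ is replaced by $\tilde\Omega=\Omega-\Omega(\sign x)$, and $\norm{\tilde\Omega e_x}+\norm{\tilde\Omega^*e_x}\le C$. By dominated convergence in $x$, the operators $K\mathsf r$, $K\mathsf r'$ and $\mathsf r-\mathsf r'$ are bounded and convergent in trace norm. So the right side of \eqref{susy} is bounded, and it tends to the same expression for the piecewise constant function $\Omega_\pm$.

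In this limit we may multiply $\Omega$ on the left by $\Omega_+^{-1}$ and bring $\Omega_+^{-1}\Omega_-$ to triangular form. The trace becomes a sum over $z=z_n$ of scalar expressions, in which $\Omega=1$ for $t>1$ and $\Omega=z$ for $t<-1$. Each term on the right of \eqref{susy} is the trace of a product of $p+1$ factors of the form $X\pm X'$, with $X=\mathsf a$ or $X=\mathsf r$. With respect to the two half-lines, such a factor has diagonal blocks independent of $z$, one off-diagonal block affine in $z$, and the other affine in $z^{-1}$. Hence the diagonal blocks of the product involve only powers $z^j$ with $|j|\le(p+1)/2$. Their coefficients are trace class, since the product is trace class for all $z\ne0$. It remains to sum over $p=1,3,\dots,2k-1$.
\end{proof}

To find $\Phi_k$, fix $h\in C_0^\infty(\R)$ equal to $1$ near zero. For $\theta\in\mathbb C$ take the scalar function $\Omega_\eps$ equal to $1$ for $t>1$ and to $e^{i\theta h(\eps t)}$ for $t<-1$. It is the restriction of an element of $1+C_0^\infty(\R)$, so $K_\eps$ is trace class. For small $\eps$,
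\[
\Tr K_\eps=\frac1{2\pi i}\int_{|t|>1}\frac{\partial_t\Omega_\eps}{\Omega_\eps}\,dt=\frac\theta{2\pi}.
\]
The function $\Tr K_\eps^{2k+1}$ is entire in $\theta$ and vanishes to order at least $2k+1$ at $\theta=0$, where $K_\eps=0$. By the lemma it converges, locally boundedly, to
\[
F_k(\theta)=\theta/2\pi+\Phi_k(e^{i\theta}).
\]
By Vitali's theorem, $F_k(\theta)=O(\theta^{2k+1})$. Thus $F_k'$ is a trigonometric polynomial of degree at most $k$, with a zero of order at least $2k$ at the origin and with mean value $1/2\pi$. It must be the multiple of $\sin^{2k}(\theta/2)$ with this mean value. In other words,
\begin{equation}\label{Fk}
F_k(\theta)=\frac1{2\pi}\int_0^\theta g^\sharp(\theta')\,d\theta'\qquad\text{for }g(y)=y^{2k+1}.
\end{equation}

We return to $D_\eps$. The operator $B_\eps$ is Hilbert--Schmidt, because $\int_1^\infty(x^2+t^2)^{-1}dt\le C/\jap x$ and $G(|H_0|+I)^{-1/2}$ has finite rank. Hence $\Tr D_\eps^n=\Tr(\cY_\eps\Gamma_\eps)^n$. After the reflection $t\mapsto-t$, the kernel of $\cY_\eps\Gamma_\eps$ is \eqref{kernel} with $\Omega_\eps(t)=I+V_0T(i\eps t)$. For $t>1$ the matrix
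\[
\Omega_\eps(t)^{-1}\Omega_\eps(-t)=I-2iY(i\eps t)b_{\eps t}
\]
has the same eigenvalues as $S_{\eps t}$. Write the eigenvalues of $S_t$ as $e^{i\vartheta_n(t)}$, with $\vartheta_n$ continuous and $\vartheta_n(\infty)=0$. Integrating the kernel over the diagonal gives
\[
\Tr D_\eps=-\frac1{2\pi i}\int_\eps^\infty\partial_t\log\det S_t\,dt=\frac1{2\pi}\sum_n\vartheta_n(\eps).
\]
By Lemma~\ref{l.laurent}, $\Tr D_\eps^{2k+1}\to\sum_nF_k(\vartheta_n(0))$. For any continuous $2\pi$-periodic $q$, the definition of the spectral flow gives $\sum_n\int_0^{\vartheta_n(0)}q=\int_0^{2\pi}\flow\cdot\, q$. Together with \eqref{Fk}, this proves \eqref{odd} for odd polynomials.

\subsection{Smooth functions}
We need two tools, both valid for any $\cK$. First, let $D$, $J$ be bounded and self-adjoint, and let $h(y)=\int\hat h(\tau)e^{i\tau y}d\tau$ belong to $C_0^\infty(\R)$. The Duhamel formula
\[
e^{i\tau D}J-Je^{-i\tau D}=i\int_0^\tau e^{isD}\{D,J\}e^{-i(\tau-s)D}ds
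\]
gives
\begin{equation}\label{duh}
\norm{h(D)J-Jh(-D)}_1\le C_h\norm{\{D,J\}}_1,\qquad C_h=\int|\tau\hat h(\tau)|\,d\tau .
\end{equation}
Suppose $h$ vanishes on $[-y,y]$ and $\Pi=\1_{(y,\infty)}(|D|)$. Subtracting $(I-\Pi)J(I-\Pi)$ from $J$ does not change the left side, so
\begin{equation}\label{duh2}
\norm{h(D)J-Jh(-D)}_1\le2C_h\norm{\Pi\{D,J\}}_1 .
\end{equation}

Second, put $\phi_*=\psi_*^2-\frac14$, so that $\norm{\phi_*}_*<\infty$. Cauchy's formula in the plane cut along $\{it:|t|\ge1\}$ represents $\phi_*$ in the form \eqref{psim}, with the density $m_*(t)=\frac1{\pi i}\log\frac{t+1}{t-1}$. Here $m_*(t)/t$ is integrable. By \eqref{res},
\begin{equation}\label{Theta}
\Theta:=\Delta_\eps(\phi_*)=\frac\eps{2\pi}\int_{|t|>1}m_*(t)\,(GR_0(-i\eps t))^*Y(i\eps t)GR_0(i\eps t)\,dt .
\end{equation}
With $A=\psi_*(H/\eps)$, $J=A+\psi_*(H_0/\eps)$ and $D=D_\eps$, we have
\begin{equation}\label{anti}
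\{D,J\}=2\Theta,\qquad I-D^2=J^2-2\phi_*(H/\eps)-2\phi_*(H_0/\eps).
\end{equation}

Now let $\dim\cK<\infty$ again. Then $\norm\Theta_1\le C$ by \eqref{Theta}, and $\lnorm D\le C$ by \eqref{B}. As in \eqref{phiPi}, it follows that $\phi_*(H/\eps)D$ and $\phi_*(H_0/\eps)D$ are bounded in trace norm. On $[-1,1]$, which contains the spectrum of $D$, write a smooth odd $g$ as $g(1)y+(1-y^2)h(y)$ with odd $h\in C_0^\infty(-2,2)$. By \eqref{anti},
\[
\Tr g(D)=g(1)\Tr D+\tfrac12\Tr J\{h(D),J\}-2\Tr h(D)\bigl(\phi_*(H/\eps)+\phi_*(H_0/\eps)\bigr).
\]
Using \eqref{duh} we obtain $|\Tr g(D_\eps)|\le C\norm g_{C^3[-2,2]}$. Approximation by odd polynomials completes the proof of Lemma~\ref{l.finite}. \qed

\section{Removing the finite rank assumption}

\begin{proof}[Proof of Lemma~\ref{l.infinite}]
Let $Q$ run through a sequence of finite rank orthogonal projections increasing to $I$. Put $W=QV_0Q-V_0$. For $0\le r\le1$, let $H^r$ and $Y^r$ correspond to $V_0+rW$ in place of $V_0$. Since $W\to0$ strongly, $T(it)W$ and $WT(it)$ tend to zero in norm, uniformly in $t$. So for large $Q$ condition (A) holds for every $H^r$, and $Y^r(it)$ is bounded uniformly in $t$, $r$ and $Q$. The operator $B_\eps$ does not depend on $r$ or $Q$. Hence the constants in \eqref{EE}, and in Lemma~\ref{l.loc}(i) for $\psi=\psi_*$ (take $m=1$ in its proof), are uniform in $r$ and $Q$.

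Define $A$, $D$, $J$, $\Theta$ and $\Pi$ for the pair $H_0,H^r$, and denote $\partial_r$ by a dot. We have $\dot Y=(I-Y^rT)W(I-TY^r)$, so
\[
\delta_Q:=\sup_{t,r}|\dot Y(it)|_b\le C|W|_b+C\sup_t\norm{WT(it)}\to0 .
\]
By \eqref{point}, the operator $\dot A=B_\eps^*\dot\cY_\eps B_\eps$ has norm at most $C\delta_Q$. Summing \eqref{point} over $k$ and using Lemma~\ref{l.loc}(i), we get
\[
\sqrt\eps\,\norm{XGR_0(i\eps t)\Pi}_1\le C|X|_b|t|^{-1/2}.
\]
Therefore \eqref{Theta} gives $\norm{\Theta\Pi}_1\le C$ and $\norm{\dot\Theta\Pi}_1\le C\delta_Q$. The function $f=g'$ is even and $J=2A-D$, so \eqref{duh2} and \eqref{anti} yield $\norm{[f(D),A]}_1\le C$.

Since $A^2=\frac14+\phi_*(H^r/\eps)$ and $\{A,\dot A\}=\dot\Theta$, we have the identity
\[
\dot A=[A,[A,\dot A]]+\{A,\dot\Theta\}-2\{\phi_*(H^r/\eps),\dot A\}.
\]
Consequently
\[
\partial_r\Tr g(D)=\Tr[f(D),A][A,\dot A]+\Tr f(D)\{A,\dot\Theta\}-2\Tr f(D)\{\phi_*(H^r/\eps),\dot A\}.
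\]
By the above bounds and \eqref{phiPi}, each term is at most $C\delta_Q$ in modulus. Thus the traces for $H$ and for $H^1$ differ by at most $C\delta_Q$, uniformly in $\eps$.

Lemma~\ref{l.finite} applies to $H^1$, with $QG$ in place of $G$ and $\Ran Q$ in place of $\cK$. Apart from $1$, the corresponding unitary path has the same eigenvalues as $I-2ib_t^{1/2}Y^1(it)b_t^{1/2}$. As $Q\to I$, the latter converges to $S_t$ in norm, uniformly in $t$. By homotopy invariance, the spectral flows converge to $\flow(\theta)$ whenever $e^{i\theta}$ is not an eigenvalue of $S$. By monotonicity in $\theta$, they are uniformly bounded on compact subsets of $(0,2\pi)$. Since $g^\sharp$ vanishes near $0$ and $2\pi$, the right sides of \eqref{odd} converge as well.
\end{proof}

\section{Strongly smooth perturbations}\label{s.smooth}

\begin{proof}[Proof of Lemma~\ref{l.smooth}]
In the strongly smooth case, the part of $H_0$ in some interval $\mathcal I\ni0$ is multiplication by $x$ in a space $L^2(\mathcal I;\mathcal N)$. Add to both $H_0$ and $H$ the direct summand $x$ in $L^2(\R\setminus\mathcal I;\mathcal N)$, with $G=0$ there. This does not affect $T$ or the traces, and now $L^2(\R;\mathcal N)\subset\cH$. Let $P_\pm$ be the Hardy projections in this subspace. Let $\Sigma$ equal $P_+-P_-$ on it and $I$ on its complement, so that $\Sigma=\Sigma^*=\Sigma^{-1}$. From the Cauchy kernel, $\norm{E_jP_\pm E_k}\le C2^{-|j-k|/2}$. Hence $P_\pm$ and $\Sigma$ are bounded in $\dnorm\cdot$.

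We use the following identity from \cite[Lemma 3.3 and Section 5]{P15}. Let $\zeta\in C_0^\infty(\R)$ be real, equal to $1$ near zero and with sufficiently small support. There are compactly supported, norm H\"older continuous operator functions $Z_0$, $Y_0$ such that
\begin{equation}\label{hardy}
\zeta(H_0)\Delta_1(\phi\zeta^2)\zeta(H_0)=4\pi\Im\bigl(Z_0P_-Y_0\phi\zeta P_+Z_0^*\bigr)
\end{equation}
for all real smooth $\phi$. By approximation it holds for real continuous $\phi$.

Take the weight $w_j=\min\{1,2^j\eps\}^\beta$, where $0<\beta\le1/4$ does not exceed the H\"older exponent. Then $\norm{w^{-1}X}\le C$ when $X$ or $X^*$ is one of
\[
I-\zeta(H_0),\quad I-\zeta(H_0)^2,\quad I-\zeta(H)^2,\quad Z_0-Z_0(0),\quad Y_0\zeta-Y_0(0);
\]
for the third operator use \eqref{EE}. By \eqref{alg}, this property is preserved under multiplication by operators bounded in $\dnorm\cdot$. So for bounded $\phi$, \eqref{hardy} gives
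\[
\Delta_1(\phi)=4\pi\Im\bigl(P_-Z_0(0)Y_0(0)Z_0(0)^*\phi P_+\bigr)+wX,\qquad\norm X\le C\sup|\phi| .
\]
The first term anticommutes with $\Sigma$. Applying this to $\phi(\cdot/\eps)$, we obtain
\begin{equation}\label{Sigma}
\norm{w^{-1}\{\Delta_\eps(\phi),\Sigma\}}\le C\sup|\phi| .
\end{equation}

Next we show that $\norm{w\Pi}_1\le C$, locally uniformly in $\psi$. Let $E=\sum_{2^j\eps\ge N}E_j$. By Lemma~\ref{l.fact} and \eqref{UV} we can fix $N$ so that $\norm{ED_\eps E}\le y/2$. Then
\[
y\norm{E\Pi}_1\le\norm{ED_\eps\Pi}_1\le\tfrac y2\norm{E\Pi}_1+\sum_{2^k\eps<N\le2^j\eps}\norm{E_jD_\eps E_k}\norm{E_k\Pi}_1 .
\]
The last sum is at most $C\dnorm{D_\eps}\lnorm\Pi\le C$, so $\norm{E\Pi}_1\le C$. Since $\sum_{2^j\eps<N}w_j\le C$, the claim follows from Lemma~\ref{l.loc}(i).

Let $D$ correspond to a profile on the segment from $\psi$ to $\tilde\psi$. Put $\dot D=\Delta_\eps(\tilde\psi-\psi)$ and $f=g'$. By \eqref{duh2} and \eqref{Sigma}, $\norm{[f(D),\Sigma]}_1\le C$. In the identity
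\[
2\Tr f(D)\dot D=\Tr f(D)\{\dot D,\Sigma\}\Sigma+\Tr\bigl(f(D)-\Sigma f(D)\Sigma\bigr)\dot D,
\]
both terms on the right are therefore bounded by $C\sup|\psi-\tilde\psi|$. Integrate along the segment.
\end{proof}

\section{Putting it all together}\label{s.end}

\begin{proof}[Proof of Theorem~\ref{t.second}(ii)]
For a Lipschitz test function $g$,
\[
\rho_\eps(g)=\sum_\pm\pm\int_0^\infty g'(\pm y)\bigl(n_\pm(y;D_\eps)-\kappa(y)L\bigr)dy .
\]
Let $\psi$ be special. By Theorem~\ref{t.second}(i), $|\rho_\eps(g)|\le C\norm{g'}_{L^1}$ for all $g$ vanishing on a fixed neighbourhood of zero. So Lemma~\ref{l.spec}(i) extends to Lipschitz $g$ by mollification. By \eqref{lip} and Lemma~\ref{l.fact}(ii), it then extends to Dini profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.odd}]
Lemmas~\ref{l.infinite} and \ref{l.spec}(ii) give \eqref{odd} for special profiles. Now use Lemma~\ref{l.fact}(ii), together with \eqref{lip} for Dini profiles, or with Lemma~\ref{l.smooth} in the strongly smooth case.
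\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
(i) With the probability measure $d\sigma=-d\psi$, we have $\psi(x)=-\frac12\int\sign(x-s)\,d\sigma(s)$. Put
\[
\psi_\pm(x)=\psi_*(x)\pm\frac1{2(1+x^2)},\qquad\tilde\psi(x)=\int\psi_{\sign s}(x/\jap s)\,d\sigma(s).
\]
Since $\psi_\pm(0)=\pm\frac12$,
\[
\bigl|\psi_{\sign s}(x/\jap s)+\tfrac12\sign(x-s)\bigr|\le C\min\{\jap x/\jap s,\jap s/\jap x\}.
\]
Thus $\norm{\psi-\tilde\psi}_*<\infty$, and by \eqref{lip} we may replace $\psi$ by the profile $\tilde\psi$.

We have $\Tr g(\Delta_\tau(\psi_\pm))\le c\max\{0,-\log\tau\}+C$ for all $\tau>0$. For small $\tau$ this is Theorem~\ref{t.second}. For the remaining $\tau$ it holds because $\Delta_\tau(\psi_\pm)$ is norm continuous in $\tau$ and, by \eqref{UV} and Lemma~\ref{l.fact}, tends to zero as $\tau\to\infty$. The map $X\mapsto\Tr g(X)$ is convex, so Jensen's inequality gives
\[
\Tr g(\Delta_\eps(\tilde\psi))\le\int\Tr g\bigl(\Delta_{\eps\jap s}(\psi_{\sign s})\bigr)d\sigma(s)\le C+c\int\max\{0,L-\log\jap s\}\,d\sigma(s).
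\]
This is \eqref{slow}. A monotone profile is a Dini profile exactly when $\sum_j\sigma(\{|s|>2^j\})<\infty$, that is, when $\int\log\jap s\,d\sigma<\infty$. Finally, the integral in \eqref{slow} is at least $L\,\sigma(\{\jap s>e^L\})$, and this tail can decay arbitrarily slowly.

(ii) Choose a bounded open interval $\mathcal I$, separated from zero, with $\int_{\mathcal I}\mu>0$. The eigenvalue counting measure of $D_\eps$ is atomic, so the functional $\rho_\eps$ on $C_0(\mathcal I)$ has norm at least $L\int_{\mathcal I}\mu$. Apply the uniform boundedness principle.
\end{proof}

\section{Some applications}\label{s.app}

\subsection{Trace class perturbations}
Suppose that $G\1_{\mathcal I}(H_0)$ is Hilbert--Schmidt for every bounded interval $\mathcal I$. It is well known that (A) then holds for a.e.\ $\lambda$; see \cite[Sections 1.8 and 6.1]{Ya}. Indeed, locally $T(z)$ is the sum of a small analytic function and a Hilbert--Schmidt valued function which has non-tangential limits almost everywhere. Invertibility follows from the Luzin--Privalov theorem applied to a regularised determinant.

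\begin{corollary}
Let $H_0$ be any self-adjoint operator and let $H-H_0$ be trace class. For all $\lambda$ outside a null set, \eqref{rho} holds for every profile and every test function, and \eqref{ssf} holds for every Dini profile and every smooth odd test function.
\end{corollary}

\begin{proof}
Take $G=|H-H_0|^{1/2}$ and apply Theorems~\ref{t.lead} and \ref{t.odd}. By \cite{P01}, which builds on \cite{GM}, for a.e.\ $\lambda$ the function $\flow$ is integrable and
\[
\xi(\lambda)=-\frac1{2\pi}\int_0^{2\pi}\flow(\theta)\,d\theta .
\]
Put $\Psi(\theta)=\frac1{2\pi}\int_0^\theta(g^\sharp-g(1))$. The right side of \eqref{odd} equals $-g(1)\xi(\lambda)+\int_0^{2\pi}\flow\cdot\,\Psi'$. Since $\Psi(0)=\Psi(2\pi)=0$ and $\flow$ is monotone and integrable, integration by parts turns the last integral into $\sum_n\Psi(\theta_n)$.
\end{proof}

\subsection{Zero background potential}
Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\R^d)$, where $V$ is real and $|V(x)|\le C\jap x^{-\varkappa}$ with $\varkappa>1$. By \cite[Proposition 11.1]{P15}, every $\lambda>0$ falls under the strongly smooth case. Hence Theorems~\ref{t.lead}--\ref{t.sharp} apply at every positive energy, and \eqref{odd} holds there for every profile.

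\subsection{Arbitrary bounded background}
Let $H_0=-\Delta+U$ with any real $U\in L^\infty(\R^d)$, and let $V\in L^1\cap L^\infty$ be real. For $G=|V|^{1/2}$, the operator $G(|H_0|+I)^{-1/2}$ is compact, and $Ge^{-H_0}$ is Hilbert--Schmidt by the Gaussian bound on the heat kernel. So Theorem~\ref{t.lead}, and formula \eqref{odd} for Dini profiles, hold at almost every energy. For such $V$ this covers the multi-dimensional periodic operators discussed in \cite[Section 11.3]{P15}, with no information on the band functions.

\end{document}
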